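\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[WPE metrics and Cheeger constants: short proofs]{Weakly Poincar\'e--Einstein metrics and the Cheeger constant of asymptotically CMC submanifolds: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^{n+1},g_+)$ be asymptotically hyperbolic. P\'erez-Ayala and Tyrrell estimated the Cheeger constant of its asymptotically CMC submanifolds, in any codimension. They also proved that, when $\Ric_{g_+}+ng_+\ge0$, the metric is weakly Poincar\'e--Einstein exactly when $R_{g_+}+n(n+1)=o(r^2)$. We give short, self-contained proofs of both results, under weaker hypotheses. The sharp upper bound for the Cheeger constant is obtained by shrinking a hyperbolic ball toward one boundary point, without spectral theory or a normal form for the metric. The curvature criterion is obtained from the boundary value of $\Ric_{g_+}+ng_+$ and the fact that a semidefinite tensor is controlled by its trace.
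\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the interior of a smooth compact manifold $\overline M^{n+1}$ with boundary $\Sigma\neq\emptyset$. A defining function is a function $r\ge 0$ on $\overline M$ whose zero set is $\Sigma$ and whose differential does not vanish there. A metric $g_+$ on $M$ is conformally compact if, for a smooth defining function $r$, the metric $\overline g=r^2g_+$ extends to a $C^{3,\gamma}$ metric on $\overline M$, where $0<\gamma<1$. It is asymptotically hyperbolic (AH) if moreover $|dr|_{\overline g}=1$ on $\Sigma$. The conformal class of $\hat g=\overline g|_{T\Sigma}$ is the conformal infinity.

Each representative $\hat g$ of the conformal infinity of an AH metric comes from a \emph{special} defining function, one for which $|dr|_{\overline g}\equiv1$ near $\Sigma$. For this function, $r$ and $\overline g$ are of class $C^{2,\gamma}$, and on a collar of $\Sigma$
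\begin{equation}\label{NormalForm}
\overline g=dr^2+g_r,\qquad g_r=\hat g+g_{(1)}r+g_{(2)}r^2+o(r^2);
\end{equation}
see \cite[Lemma 5.2]{GL} and \cite[Lemma 5.1]{Lee}. For $n\ge3$, the metric is weakly Poincar\'e--Einstein (WPE) if $g_{(1)}=0$ and $g_{(2)}=-P_{\hat g}$. Here $P_{\hat g}$ is the Schouten tensor, which is determined by
\begin{equation}\label{Schouten}
\Ric_{\hat g}=(n-2)P_{\hat g}+(\tr_{\hat g}P_{\hat g})\,\hat g .
\end{equation}
Throughout, we write
\[
E=\Ric_{g_+}+ng_+ .
\]
For tensors, the symbols $O(\cdot)$ and $o(\cdot)$ refer to the $\overline g$-norm as $r\to0$.

\subsection{Discussion of Main Results}

We reprove the two results on which the paper \cite{PT} of P\'erez-Ayala--Tyrrell is built: the characterization of WPE metrics (Theorems 1.1 and 1.2 there), and the estimates for the Cheeger constant of submanifolds (Theorems 1.4, 1.6 and 1.8 there). Their applications to hypersurfaces are not discussed. Our proofs use only \eqref{NormalForm}, which is needed to define WPE, and textbook identities of Riemannian geometry.

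Guillarmou--Qing \cite{GQ} and Hijazi--Montiel--Raulot \cite{HMR} gave two ways of reading the Yamabe type of the conformal infinity from $g_+$, in answer to a question of Lee \cite{Lee}. The first statement says that their curvature hypotheses agree. When $E\ge0$ it is \cite[Theorem 1.1]{PT}.\footnote{That statement prints $g_{(2)}=P_{\hat g}$. The definition of WPE and the proof in \cite{PT} have the sign used here.}

\begin{theorem}\label{ThmWPE}
Let $(M^{n+1},g_+)$ be AH with $n\ge3$, and suppose that $\Ric_{g_+}+ng_+$ is semidefinite at every point near $\Sigma$. Then $g_+$ is WPE if and only if $R_{g_+}+n(n+1)=o(r^2)$.
\end{theorem}

The proof in \cite{PT} expands the second fundamental form and mean curvature of the level sets of $r$, and then the Ricci and scalar curvatures. It next uses the Fialkow--Gauss equation to isolate a component of the Weyl tensor, which vanishes because it is semidefinite and trace-free. We compare norm and trace at the outset instead, for the tensor $E$ itself. The scalar curvature condition then becomes $E=o(1)$. The equivalence of this last condition with WPE is stated without proof in \cite[Section 3]{HMR}, and it is the first step of the Fefferman--Graham expansion (compare \cite[Section 2]{Graham}). We derive it in a few lines. Neither the Weyl tensor nor the Fialkow--Gauss equation appears, and the case $E\le0$ does not need the umbilicity assumed in \cite[Proposition 3.5]{PT}.

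The same computation gives \cite[Theorem 1.2]{PT}, in which no sign is assumed. Below, $\overline W$ is the Weyl tensor of $\overline g$, the index $0$ stands for $\partial_r$ along $\Sigma$, and $i,j$ are tangential indices.

\begin{theorem}\label{ThmNoSign}
Let $(M^{n+1},g_+)$ be AH and let $r$ be a special defining function.
\begin{enumerate}
\item For $n\ge1$, the following are equivalent: \textup{(a)} $g_{(1)}=0$; \textup{(b)} $E=O(1)$; \textup{(c)} $\Sigma$ is umbilic and $R_{g_+}+n(n+1)=o(r)$.
\item For $n\ge3$, the following are equivalent: \textup{(a)} $g_+$ is WPE; \textup{(b)} $E=O(r)$; \textup{(c)} $\Sigma$ is umbilic, $\overline W_{0i0j}=0$ and $R_{g_+}+n(n+1)=o(r^2)$. For $n=2$, where $P_{\hat g}$ is not defined, \textup{(b)} and \textup{(c)} are still equivalent.
\end{enumerate}
\end{theorem}

\subsubsection{Cheeger Constants of Submanifolds}

Let $Y^{k+1}$ be immersed in $(M^{n+1},g_+)$, with induced metric $h_+$. Its mean curvature vector $H$ is the trace of the second fundamental form, and $|H|$ denotes the $g_+$-norm. The Cheeger constant is
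\[
\Ch(Y)=\inf_\Omega\frac{A(\partial\Omega)}{V(\Omega)},
\]
where $\Omega$ runs over the smooth compact domains of $Y$, and area and volume are measured by $h_+$.

We call $Y$ a conformally compact submanifold if it is the interior of a compact manifold $\overline Y$ with nonempty boundary, and the immersion extends to a $C^2$ immersion $\overline Y\to\overline M$ that maps $\partial Y$ into $\Sigma$ and is transverse to $\Sigma$. Such a $Y$ is asymptotically CMC if $|H|^2=C^2+O(r)$ for a constant $C$. The next statement contains \cite[Theorem 1.4]{PT}.

\begin{theorem}\label{ThmUpper}
Let $Y^{k+1}$ be a conformally compact submanifold of an AH manifold. Then $|H|$ extends continuously to $\overline Y$, and for every $p\in\partial Y$,
\[
\Ch(Y)\le k\left(1-\frac{|H|^2(p)}{(k+1)^2}\right)^{1/2}.
\]
In particular, $\Ch(Y)\le k\big(1-C^2/(k+1)^2\big)^{1/2}$ if $Y$ is asymptotically CMC.
\end{theorem}

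In \cite{PT}, this bound is deduced from Takeuchi's Cheeger inequality for the $p$-Laplacian \cite{Takeuchi} and from the sharp eigenvalue estimate of \cite{PTeigen}. The latter requires a family of test functions built from a special defining function, and the angle at which $Y$ meets $\Sigma$. Once that angle is known, two other routes are available. For asymptotically CMC submanifolds, one can apply \cite[Corollary 4]{HMR} to a multiple of $h_+$; that result is proved by putting the metric in normal form and expanding the area and volume of large regions. Alternatively, one can use P\'erez-Ayala's recent eigenvalue bound \cite[Theorem 1.4]{PA}, which rests on a Cheng-type comparison theorem. It allows the curvature at infinity to vary, so it also leads to the pointwise form above.

Our proof takes a hyperbolic ball in a boundary chart and shrinks it toward $p$. It involves no eigenvalues, special defining function, volume expansion or comparison theorem. Rescaling at a boundary point is a familiar device in the analysis of conformally compact metrics, as in the M\"obius charts of \cite{LeeMemoir}; the observation here is that it suffices for the sharp bound.

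For the lower bound, call a smooth function $u>0$ on $M$ \emph{admissible} if
\[
\Delta_{g_+}u=(n+1)u\qquad\text{and}\qquad|\nabla u|_{g_+}\le u .
\]
Following \cite{PTeigen,PT}, put
\[
b(u)=\nabla^2_{g_+}u-ug_+,\qquad \beta^Y(u)=\sup_Y\,u^{-1}\tr_{TY^\perp}b(u).
\]
On an AH manifold, $\hat\beta^Y$ is the infimum of $\beta^Y(u)$ over the admissible Lee-eigenfunctions, meaning the admissible $u$ with $u-r^{-1}=O(1)$ for a defining function $r$.

\begin{theorem}\label{ThmLower}
Let $Y^{k+1}$ be immersed in a Riemannian manifold $(M^{n+1},g_+)$ with $|H|\le\alpha$, and let $u$ be admissible. Then
\[
\Ch(Y)\ge k-\beta^Y(u)-\alpha .
\]
Consequently, $\Ch(Y)\ge k-\hat\beta^Y-\alpha$ if $M$ is AH.
\end{theorem}

This contains \cite[Theorem 1.6]{PT}, where $u$ is likewise part of the hypothesis. There $M$ is also assumed to be WPE, with $E\ge0$ and conformal infinity of nonnegative Yamabe type. Those conditions ensure that an admissible Lee-eigenfunction exists \cite{Lee,GQ}, but they play no role in the estimate. We claim no new idea for Theorem \ref{ThmLower}. Its proof is the divergence argument of Yau \cite{Yau} and Choe--Gulliver \cite{CG}, applied to $\nabla\log u$ as in \cite{PT}. We include it so that the following computation, which is \cite[Theorem 1.8]{PT}, is proved in full.

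\begin{theorem}\label{ThmMinimal}
Let $Y^{k+1}$ be a minimal conformally compact submanifold of an AH manifold that has an admissible Lee-eigenfunction. Then
\[
k-\hat\beta^Y\le\Ch(Y)\le k .
\]
If the ambient manifold is $\mathbb H^{n+1}(-1)$, then $\hat\beta^Y=0$ and $\Ch(Y)=k$.
\end{theorem}

\subsection{Organization of the Paper}
Section \ref{Prelim} lists the standard formulas that we need. Theorems \ref{ThmWPE} and \ref{ThmNoSign} are proved in Section \ref{SecWPE}. Theorems \ref{ThmUpper}, \ref{ThmLower} and \ref{ThmMinimal} are proved in Section \ref{SecCheeger}, which does not depend on Section \ref{SecWPE}.

\section{Preliminaries}\label{Prelim}

Let $r$ be any defining function of class $C^2$ for which $\overline g=r^2g_+$ is $C^2$. Bars indicate quantities computed from $\overline g$. The conformal transformation law for the Ricci tensor \cite[Theorem 1.159]{Besse} reads
\begin{equation}\label{RicciLaw}
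E=\overline{\Ric}+\frac1r\left[(n-1)\overline\nabla^2r+\Big(\overline\Delta r+n\,\frac{1-|dr|^2_{\overline g}}{r}\Big)\overline g\right].
\end{equation}
Note also that
\begin{equation}\label{TraceE}
\tr_{\overline g}E=r^{-2}\big(R_{g_+}+n(n+1)\big).
\end{equation}

The two Levi-Civita connections are related by
\[
\nabla_UV=\overline\nabla_UV-r^{-1}\big(dr(U)V+dr(V)U-\overline g(U,V)\overline\nabla r\big).
\]
Taking the normal part along a submanifold $Y^{k+1}$ and tracing gives $H=r^2\overline H+(k+1)r(\overline\nabla r)^\perp$. Hence
\begin{equation}\label{MeanLaw}
|H|=\big|\,r\overline H+(k+1)(\overline\nabla r)^\perp\big|_{\overline g}.
\end{equation}

Suppose finally that $r$ is special, and put $S=\overline\nabla^2r$. In the collar \eqref{NormalForm}, the $r$-curves are unit speed geodesics, and the coordinate fields $\partial_i$ are Jacobi fields along them. Therefore
\begin{equation}\label{Jacobi}
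S(\partial_r,\cdot)=0,\qquad \tfrac12\partial_r(g_r)_{ij}=S_{ij},\qquad \tfrac12\partial_r^2(g_r)_{ij}=(S^2)_{ij}-\overline R_{rirj},
\end{equation}
and the right-hand sides are continuous up to $\Sigma$. In particular, $S|_\Sigma=\frac12g_{(1)}$ is, up to sign, the second fundamental form of $\Sigma$. We regard tensors on $\Sigma$ as tensors on $T\overline M|_\Sigma$ that vanish on $\partial_r$.

\section{Weakly Poincar\'e--Einstein Manifolds}\label{SecWPE}

In this section $r$ is special, and traces and norms are taken with $\overline g$. Near $\Sigma$, formula \eqref{RicciLaw} becomes
\begin{equation}\label{RicciSpecial}
E=\overline{\Ric}+r^{-1}\big[(n-1)S+(\tr S)\,\overline g\big].
\end{equation}

\begin{lemma}\label{BoundaryValue}
The tensor $E$ is bounded if and only if $g_{(1)}=0$. In that case it extends continuously to $\overline M$, with
\begin{equation}\label{EonSigma}
E|_\Sigma=\Ric_{\hat g}+(n-2)g_{(2)}+(\tr g_{(2)})\,\hat g .
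\end{equation}
\end{lemma}

\begin{proof}
If $E$ is bounded, the bracket in \eqref{RicciSpecial} vanishes on $\Sigma$. Its $(\partial_r,\partial_r)$ component gives $\tr S=0$ there, and then $S=0$ (for $n=1$, $S$ is determined by its trace).

Conversely, suppose that $S=0$ on $\Sigma$. By \eqref{Jacobi}, $S/r\to g_{(2)}$ uniformly and $\overline R_{0i0j}=-(g_{(2)})_{ij}$. Since $\Sigma$ is totally geodesic, the Gauss and Codazzi equations give
\begin{equation}\label{GaussCodazzi}
\overline{\Ric}|_\Sigma=\Ric_{\hat g}-g_{(2)}-(\tr g_{(2)})\,dr^2 .
\end{equation}
The other term of \eqref{RicciSpecial} tends to $(n-1)g_{(2)}+(\tr g_{(2)})(dr^2+\hat g)$. Their sum is \eqref{EonSigma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmWPE}]
Put $Q=g_{(2)}+P_{\hat g}$. By \eqref{Schouten}, the right side of \eqref{EonSigma} equals $(n-2)Q+(\tr Q)\hat g$. Its trace is $(2n-2)\tr Q$, so for $n\ge3$ it vanishes exactly when $Q=0$. Thus, for every AH metric with $n\ge 3$,
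\begin{equation}\label{WPEiff}
g_+\text{ is WPE}\iff E=o(1).
\end{equation}
If $E$ is semidefinite, its eigenvalues have one sign, so
\[
|E|\le|\tr E|\le\sqrt{n+1}\,|E| .
\]
Hence $E=o(1)$ if and only if $\tr E=o(1)$. By \eqref{TraceE}, this says that $R_{g_+}+n(n+1)=o(r^2)$.
\end{proof}

Without the sign condition, the trace-free part of $E|_\Sigma$ has to be identified as well.

\begin{proof}[Proof of Theorem \ref{ThmNoSign}]
(1) By Lemma \ref{BoundaryValue}, (a) and (b) are equivalent. By \eqref{TraceE} and \eqref{RicciSpecial},
\[
R_{g_+}+n(n+1)=2nr\tr S+O(r^2).
\]
So (c) says that both the trace and the trace-free part of $g_{(1)}$ vanish, which is (a).

(2) By part (1), each of the three conditions implies $g_{(1)}=0$, so we assume this. We show that each is equivalent to $E|_\Sigma=0$. For (a), this is \eqref{WPEiff}.

For (b), it suffices to see that $E$ is $C^1$ up to $\Sigma$. Use \eqref{RicciLaw} with a smooth defining function, for which the compactified metric is $C^3$. A $C^m$ tensor that vanishes on $\Sigma$ is that function times a $C^{m-1}$ tensor, so the bracket in \eqref{RicciLaw} is $C^2$. The bracket vanishes on $\Sigma$ because $E$ is bounded. Hence $E$ is $C^1$.

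For (c), write $\equiv$ for equality on $\Sigma$ modulo multiples of $\hat g$. The definition of the Weyl tensor, \eqref{GaussCodazzi} and \eqref{EonSigma} give
\[
-(n-1)\overline W_{0i0j}\equiv\overline{\Ric}_{ij}-(n-1)\overline R_{0i0j}=\big(\Ric_{\hat g}+(n-2)g_{(2)}\big)_{ij}\equiv E_{ij}.
\]
Thus $-(n-1)\overline W_{0i0j}$ is the $\hat g$-trace-free part of $E|_\Sigma$. By \eqref{TraceE}, the trace of $E|_\Sigma$ vanishes exactly when $R_{g_+}+n(n+1)=o(r^2)$.
\end{proof}

\section{The Cheeger Constant of Asymptotically CMC Submanifolds}\label{SecCheeger}

In this section $r$ is any smooth defining function, and $\overline h=r^2h_+$ is the metric that $\overline g$ induces on $\overline Y$.

\begin{proof}[Proof of Theorem \ref{ThmUpper}]
By \eqref{MeanLaw}, $|H|$ is continuous on $\overline Y$ and equals $(k+1)|(\overline\nabla r)^\perp|_{\overline g}$ on $\partial Y$. Let $\kappa=|dr|_{\overline h}(p)$, which is positive by transversality. Since $\overline\nabla r$ is a unit vector at $p$ and its tangential part has length $\kappa$,
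\[
\kappa^2=1-\frac{|H|^2(p)}{(k+1)^2}.
\]

Choose coordinates $z=(x,y)\in\mathbb R^k\times[0,\infty)$ on $\overline Y$, centered at $p$. After a linear change preserving the half-space, we may assume that $\overline h=|dz|^2$ at $p$. As $r$ vanishes on $\{y=0\}$, we have $r(z)=\kappa y+o(|z|)$. The dilation $z\mapsto tz$ therefore pulls $h_+$ back to
\[
\frac{\overline h_{ab}(tz)\,dz^adz^b}{\big(r(tz)/t\big)^2}\;\longrightarrow\;\frac1{\kappa^2}\,\frac{|dz|^2}{y^2}\qquad\text{as }t\to0^+,
\]
uniformly on compact subsets of $\{y>0\}$.

Let $B$ be a closed ball of radius $R$ for the hyperbolic metric $y^{-2}|dz|^2$. For small $t$, the set $tB$ lies in the chart and is a smooth compact domain in $Y$. Uniform convergence of the metrics on $B$ implies convergence of area and volume, so
\[
\Ch(Y)\le\lim_{t\to0^+}\frac{A(\partial(tB))}{V(tB)}=\kappa\,\frac{\sinh^kR}{\int_0^R\sinh^ks\,ds}.
\]
The right side tends to $k\kappa$ as $R\to\infty$.
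\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLower}]
Here all metric operations refer to $g_+$. The field $X=\nabla\log u$ satisfies $|X|\le1$ and $\nabla X=g_+-X\otimes X+u^{-1}b(u)$. We trace over $TY$ and use that $b(u)$ is trace-free on $TM$. This gives
\begin{equation}\label{Divergence}
\Div_YX^\top=k+1-|X^\top|^2-u^{-1}\tr_{TY^\perp}b(u)+\langle H,X^\perp\rangle\ge k-\beta^Y(u)-\alpha .
\end{equation}
For a smooth compact domain $\Omega\subset Y$ with outward unit conormal $\nu$, it follows that
\[
\big(k-\beta^Y(u)-\alpha\big)V(\Omega)\le\int_{\partial\Omega}\langle X,\nu\rangle\le A(\partial\Omega).
\]
This is the first inequality. Taking the supremum over $u$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMinimal}]
The two inequalities are Theorems \ref{ThmUpper} and \ref{ThmLower} with $H=0$. In the ball model of $\mathbb H^{n+1}(-1)$, let $d$ be the distance from the origin and put
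\[
u=\cosh d=\frac{1+|x|^2}{1-|x|^2}.
\]
Then $\nabla^2u=ug_+$, $|\nabla u|=\sinh d<u$, and $1/u$ is a smooth defining function. So $u$ is an admissible Lee-eigenfunction with $b(u)=0$, and $\hat\beta^Y\le0$. Therefore $k\le k-\hat\beta^Y\le\Ch(Y)\le k$.
\end{proof}

\begin{remark}
The same function $u$ gives $\Ch(Y)\ge k-\alpha$ for every $Y^{k+1}$ immersed in hyperbolic space with $|H|\le\alpha$. This is the estimate of \cite[Corollary 1.7]{PT}.

Identity \eqref{Divergence} gives slightly more. With $s=|X^\perp|\in[0,1]$, we have $1-|X^\top|^2+\langle H,X^\perp\rangle\ge s^2-\alpha s$. Hence, in the conclusion of Theorem \ref{ThmLower}, $\alpha$ can be replaced by
\[
\max_{0\le s\le1}s(\alpha-s)=\begin{cases}\alpha^2/4,&\alpha\le2,\\ \alpha-1,&\alpha\ge2.\end{cases}
\]
In hyperbolic space, for $k\ge1$, we conclude that $\Ch(Y)>0$ whenever $\alpha<k+1$. This range is optimal, since a horosphere in $\mathbb H^{k+2}(-1)$ is flat and has $|H|=k+1$.
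\end{remark}

\begin{thebibliography}{99}

\bibitem{Besse} A. L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{CG} J. Choe and R. Gulliver, \emph{Isoperimetric inequalities on minimal submanifolds of space forms}, Manuscripta Math. \textbf{77} (1992), 169--189.

\bibitem{Graham} C. R. Graham, \emph{Volume and area renormalizations for conformally compact Einstein metrics}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{63} (2000), 31--42.

\bibitem{GL} C. R. Graham and J. M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. \textbf{87} (1991), 186--225.

\bibitem{GQ} C. Guillarmou and J. Qing, \emph{Spectral characterization of Poincar\'e--Einstein manifolds with infinity of positive Yamabe type}, Int. Math. Res. Not. IMRN (2010), no. 9, 1720--1740.

\bibitem{HMR} O. Hijazi, S. Montiel and S. Raulot, \emph{The Cheeger constant of an asymptotically locally hyperbolic manifold and the Yamabe type of its conformal infinity}, Comm. Math. Phys. \textbf{374} (2020); arXiv:1909.04902.

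\bibitem{Lee} J. M. Lee, \emph{The spectrum of an asymptotically hyperbolic Einstein manifold}, Comm. Anal. Geom. \textbf{3} (1995), 253--271.

\bibitem{LeeMemoir} J. M. Lee, \emph{Fredholm operators and Einstein metrics on conformally compact manifolds}, Mem. Amer. Math. Soc. \textbf{183} (2006), no. 864.

\bibitem{PA} S. P\'erez-Ayala, \emph{Sharp spectral bounds for the $p$-Laplacian and polyharmonic operators on asymptotically hyperbolic manifolds}, arXiv:2604.25144 (2026).

\bibitem{PTeigen} S. P\'erez-Ayala and A. J. Tyrrell, \emph{First eigenvalue estimates for asymptotically hyperbolic manifolds and their submanifolds}, Rev. Mat. Iberoam. \textbf{42} (2026); arXiv:2404.07365.

\bibitem{PT} S. P\'erez-Ayala and A. J. Tyrrell, \emph{Holography and Cheeger constant of asymptotically CMC submanifolds}, arXiv:2503.12703 (2025).

\bibitem{Takeuchi} H. Takeuchi, \emph{On the first eigenvalue of the $p$-Laplacian in a Riemannian manifold}, Tokyo J. Math. \textbf{21} (1998), 135--140.

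\bibitem{Yau} S.-T. Yau, \emph{Isoperimetric constants and the first eigenvalue of a compact Riemannian manifold}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975), 487--507.

\end{thebibliography}

\end{document}
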